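\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\mtl}{\textup{\textsf{MTL}}}
\newcommand{\mitl}{\textup{\textsf{MITL}}}
\newcommand{\emitl}{\textup{\textsf{EMITL}}}
\newcommand{\uni}{\ensuremath{\mathsf{EMITL}_{0,\infty}}}
\newcommand{\pnemtl}{\textup{\textsf{PnEMTL}}}
\newcommand{\mso}{\textup{\textsf{MSO}}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\Lt}{\mathcal L}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbf F}
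\newcommand{\G}{\mathbf G}
\newcommand{\X}{\mathbf X}
\newcommand{\Acc}{\mathrm{Acc}}
\newcommand{\conf}{\mathrm{conf}}
\renewcommand{\phi}{\varphi}

\title{The Reach and the Cost of Unilateral Automata Modalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over timed words, Metric Interval Temporal Logic with automata modalities (\emitl) is known to be no more expressive than its fragment \uni{} with only lower- and upper-bound constraints. We determine how far this elimination of two-sided constraints can be taken, and what it costs. Consider a property defined in monadic second-order logic with arbitrary distance constraints, punctual ones included, that are confined to a bounded initial window. We prove that it is expressible in \uni{} if and only if every suffix of a timed word affects it through boundedly many timestamps, and that this is decidable. Both statements fail without the window. It follows that the future fragment of non-adjacent \pnemtl{} collapses to \uni. We also translate \emitl{} into \uni{} without determinisation, in size polynomial in the formula and in the largest ratio $N$ between the right endpoint and the length of an interval. For a fixed automaton size $O(N\log N)$ suffices, and size $\Omega(N)$ is necessary already for `eventually'.
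\end{abstract}

\section{Introduction}

\paragraph{Timed logics}
\emph{Metric Temporal Logic} (\mtl)~\cite{Koy90} attaches a time interval to each temporal modality. Its satisfiability problem over infinite timed words is undecidable~\cite{OW06}, and the customary cure is to forbid \emph{punctual} intervals such as $[1,1]$. This gives \emph{Metric Interval Temporal Logic} (\mitl), which is $\mathrm{EXPSPACE}$-complete~\cite{AFH96}. If only the \emph{unilateral} intervals $[0,c\rangle$ and $\langle c,\infty)$ are admitted, the complexity falls to $\mathrm{PSPACE}$, but over timed words some expressive power is lost~\cite{HRS98}.

\paragraph{Automata modalities}
The loss disappears once modalities may be defined by non-deterministic finite automata. Ho~\cite{Ho19} proved that the resulting logic \emitl~\cite{Wil94} is exactly as expressive as its unilateral fragment \uni, and that this fragment is $\mathrm{PSPACE}$-complete. Ho and Madnani~\cite{HM24} extended the first result to modalities that place two positions in the same non-singular interval. The \emph{non-adjacent} modalities of Krishna, Madnani, Mazo and Pandya~\cite{KMMP21} constrain any number of positions, and their reduction to \uni{} preserves only satisfiability. Each of these results rests on a syntactic restriction, yet syntax is a poor guide to what can be expressed.

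\begin{example}\label{ex:pair}
Let $P(c,c')$ be the property `the first $q$ occurs exactly $c$ time units from now, and some $p$ occurs exactly $c'$ time units from now'. Then $P(2,1)$ is expressible in \uni: the $p$ must come one unit before the first $q$, and the distance to a \emph{first} occurrence can be fixed by two upper-bound tests. On the other hand, $P(1,2)$ is not expressible. A reader who scans the word backwards has to remember one timestamp for $P(2,1)$. For $P(1,2)$ the reader meets the $p$'s before the $q$, and has to remember all the recent ones.
\end{example}

We therefore ask which timing properties unilateral modalities can express, and at what price. On the second question, the translation in~\cite{Ho19} begins by determinising the automata, so it is at least exponential even when all constants are small.

\paragraph{Contributions}
Call a property \emph{local} if it is definable in monadic second-order logic (\mso) with distance constraints between arbitrary pairs of positions in a bounded initial window; its untimed part is unrestricted. All the modalities mentioned above are local, and so is every \mtl{} formula with bounded intervals. We show that the obstacle in Example~\ref{ex:pair} is the only one: a local property is expressible in \uni{} exactly when a backward reader needs boundedly many timestamps, and this can be decided (Theorem~\ref{thm:main}). The equivalences of~\cite{Ho19,HM24} are special cases, and the future fragment of non-adjacent \pnemtl{} turns out to be no more expressive than \uni{} (Corollary~\ref{cor:na}). One would like to drop locality, but we show that the criterion then fails, even for first-order safety properties, and that expressibility is undecidable for \mtl{} (Proposition~\ref{prop:limits}).

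We then give a translation from \emitl{} to \uni{} that is polynomial in the non-deterministic automata and in the ratio $N$ (Theorem~\ref{thm:poly}). For a fixed automaton we determine the dependence on $N$ up to a logarithmic factor (Proposition~\ref{prop:tight}). Combined with the construction in~\cite{Ho19}, this turns full \emitl{} into diagonal-free timed automata with polynomially many clocks, which addresses a question raised there.

\paragraph{Related work}
Timed automorphisms and supports were used by Boja\'nczyk and Lasota~\cite{BL12} to characterise deterministic timed languages. Clemente, Lasota and Pi\'orkowski~\cite{CLP20} showed that a one-clock timed automaton is determinisable exactly when its left quotients have bounded supports. Our criterion is the mirror image of theirs, and our configurations follow their ideas. The main new step, Proposition~\ref{prop:read}, goes from a deterministic backward reader to a formula. Stacking unit intervals is due to Ouaknine, Rabinovich and Worrell~\cite{ORW09}. That punctual constraints between uniquely determined positions are harmless was observed by Pandya and Shah~\cite{PS11}.

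Ho, Krishna, Madnani, Majumdar and Pandya~\cite{HKMMP25} proved by monadic decomposition that unilateral \textsf{TPTL} with past is equivalent to \mitl{} with past and Pnueli modalities. That result concerns non-local, first-order formulae and is incomparable with ours. The same authors~\cite{HKMMP26} rewrite the two-sided `until' with unilateral Pnueli modalities by counting long gaps, an idea also present in~\cite{Ho19,HM24}. We reuse it in Proposition~\ref{prop:tight}, but it depends on having a single run to count along. Ferr\`ere~\cite{Fer18} gave an asymptotically optimal translation of an extension of \emitl{} into timed automata with diagonal constraints.

\section{Timed logics and automata}

\paragraph{Timed languages}
A \emph{timed word} over a finite alphabet is an infinite sequence $\rho=(\sigma_i,\tau_i)_{i\ge1}$ of events whose timestamps are non-decreasing and unbounded. It is \emph{strict} if they increase strictly. We write $\rho^k$ for the suffix that starts at position $k$. Our logics see only differences of timestamps, so we allow negative ones. Finite timed words, denoted by $u$, serve as prefixes.

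\paragraph{Extended timed logics}
The formulae of \emitl{} are given by
\[
\phi::=\top\mid p\mid\phi\wedge\phi\mid\neg\phi\mid\A_I .
\]
Here $\A$ is a non-deterministic finite automaton whose transitions are labelled by formulae, the \emph{arguments} of the modality, and $I$ is a non-singular interval with endpoints in $\N\cup\{\infty\}$. We omit $I$ when it is $[0,\infty)$.

We phrase the usual semantics in terms of a graph. Fix $\rho$. A \emph{node} is a pair $(q,i)$ of a location and a position, and a transition is \emph{enabled} at $i$ if its label holds at $i$. There is an edge from $(q,i)$ to $(q',i+1)$ if a transition from $q$ to $q'$ is enabled at $i$. The node $(q,i)$ is \emph{accepting} if a transition from $q$ to a final location is enabled at $i$. Let $\Acc(q,i)$ be the set of times $\tau_j$ of the accepting nodes $(q',j)$ reachable from $(q,i)$ by a possibly empty path. Then $\A_I$ holds at $i$ iff $\Acc(q_0,i)$ meets $\tau_i+I$, where $q_0$ is the initial location. A formula defines the language of words that satisfy it at position $1$. The operators $\X_I$, $\F_I$ and $\G_I$ have their standard meaning.

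The fragment \uni{} admits only unilateral intervals. We also allow ourselves $\emptyset$, which gives $\bot$, and $[0,0]$, which is simulated by testing $\neg\X_{>0}\top$ along the path. The \emph{size} $|\phi|$ counts the distinct subformulae of $\phi$ together with the locations and transitions of their automata. Constants are written in binary. Besides B\"uchi's theorem and the composition of \mso{} types~\cite{Tho97}, we use the following results.

\begin{fact}[\cite{VW94}]\label{fact:vw}
Every $\omega$-regular language is defined by a formula whose modalities carry no timing constraint.
\end{fact}

\begin{fact}[{\cite[Section 4]{Ho19}}]\label{fact:ho}
Every \uni{} formula has an equivalent diagonal-free timed automaton with polynomially many clocks and with locations of polynomial description size. Satisfiability and model checking for \uni{} are $\mathrm{PSPACE}$-complete.
\end{fact}

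The construction behind Fact~\ref{fact:ho} has one component for each distinct temporal subformula in negation normal form, so its bounds apply to our notion of size.

\paragraph{Local languages and supports}
A timed language is \emph{local}, with \emph{horizon} $C\in\N_{\ge1}$, if it is defined by an \mso{} sentence over positions that uses the order, the letters, and atoms $\tau_y-\tau_x\sim m$ with $m\in\N$ and ${\sim}\in\{<,=,>\}$. Such an atom is taken to be false unless both timestamps lie in the \emph{window} $[\tau_1,\tau_1+C)$.

An \emph{automorphism} is an increasing bijection $\pi\colon\R\to\R$ with $\pi(x+1)=\pi(x)+1$. It acts on timed words through their timestamps, and it preserves every local language. The \emph{class} of a real is its residue modulo $1$. The \emph{region} $[x]$ is $\{x\}$ if $x\in\Z$, and $(\lfloor x\rfloor,\lceil x\rceil)$ otherwise. An automorphism that fixes a real fixes its whole class. One tuple of reals is mapped to another by some automorphism iff corresponding differences have the same regions.

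\begin{definition}
A finite set $S\subseteq\R$ \emph{supports} a timed word $v$ with respect to a language $L$ if
\[
uv\in L\iff\pi(u)v\in L
\]
for all finite $u$ and all automorphisms $\pi$ fixing $S$ pointwise such that $uv$ and $\pi(u)v$ are timed words. The language has \emph{bounded support} if, for some $K$, every timed word has a support of size at most $K$.
\end{definition}

If arbitrarily small movements of a one-event prefix around time $s$ can change membership, then every support meets the class of $s$. This is how we bound supports from below.

\begin{fact}[{\cite[Section 3]{CLP20}}]\label{fact:least}
Let $S,S'\subseteq\R$ be finite sets with a common element. If a set of finite timed words is invariant under the automorphisms that fix $S$ and under those that fix $S'$, then it is invariant under those that fix the classes common to $S$ and $S'$.
\end{fact}

\section{Expressiveness}

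This section is devoted to the following characterisation, its consequences and its limits.

\begin{theorem}\label{thm:main}
For a local timed language $L$ the following are equivalent:
\begin{enumerate}
\item $L$ is definable in \uni;
\item $L$ is definable in \emitl;
\item $L$ has bounded support.
\end{enumerate}
Given a horizon and a sentence defining $L$, it is decidable whether these conditions hold.
\end{theorem}

The equivalence of (1) and (2) is Ho's theorem, which also follows from Theorem~\ref{thm:poly}. For the rest of this section, `formula' means a formula of \uni{} unless stated otherwise.

\paragraph{Supports of formulae}
The implication from (1) to (3) does not need locality. Let $\phi$ be a formula and $v$ a timed word. For each modality $\A_I$ in $\phi$ and each location $q$ of $\A$, take the least element of $\Acc(q,1)$ in $v$ if $I$ is bounded, and the greatest if $I$ is unbounded, whenever that element exists. Let $S_\phi(v)$ be the set of these \emph{extremal} times. Its size is at most $|\phi|$.

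\begin{lemma}\label{lem:support}
If $\pi$ fixes $S_\phi(v)$, then every subformula of $\phi$ has the same truth values at corresponding positions of the timed words $uv$ and $\pi(u)v$.
\end{lemma}
\begin{proof}
We use induction on subformulae. Positions of $v$ are unaffected, since the logic looks only forwards. For a modality $\A_I$, the two words have the same graph by the induction hypothesis. Let $i$ be a position of $u$. Whether an accepting node in $u$ lies at a distance in $I$ from $i$ is preserved by $\pi$. Now consider the accepting nodes reached through location $q$ at the first position of $v$. Whether one of them lies at such a distance depends only on the extremal time for $q$, which $\pi$ fixes. If there is no extremal time, the set of accepting times is empty or unbounded, and the answer is again the same in both words.
\end{proof}

\paragraph{Stacks}
Fix a local language $L$ with horizon $C$, defined by a sentence of quantifier rank $r$. We first dispose of simultaneous events. A \emph{block} is a maximal sequence of events with the same timestamp. Replacing blocks by blocks of the same rank-$r$ \mso{} type does not affect membership, as one sees by playing the Ehrenfeucht--Fra\"iss\'e game block by block. Take these types as a new alphabet, fix a representative block for each, and let $L'$ consist of the strict words whose expansion lies in $L$.

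The language $L'$ is local, and it has bounded support among strict words if $L$ has bounded support. Conversely, a formula defining $L'$ on strict words yields one for $L$. Indeed, an automaton can recognise the type of the block starting at the current position by using $\X_{>0}\top$ to find its end, and every other automaton can be made to skip all but the first position of each block. So until the end of the proof of Theorem~\ref{thm:main}, all words are strict and we write $L$ for $L'$.

Given an origin $t$ and $f\in[0,1)$, the \emph{column} of a word at $f$ lists its letters at the times $t+f,\dots,t+f+C-1$, with blanks where there is no event. The \emph{stack} is the finite sequence of non-blank columns in increasing order of $f$. The \emph{tail} is the untimed word formed by the events from time $t+C$ onwards. When the origin is the first timestamp, the order and distance atoms can be read off the stack and the tail. Hence there are a morphism $\mu$ from sequences of columns to a finite monoid, and a finite partition of the untimed words into $\omega$-regular \emph{tail types}, such that membership in $L$ is determined by the $\mu$-image of the stack and the type of the tail.

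\paragraph{Landmarks}
A relation between a position $k$ and positions at or after $k$ is \emph{definable} if it is expressed by an untimed \mso{} formula that is evaluated on $\rho^k$ and may use finitely many formulae as unary predicates. A \emph{landmark} is a definable function $\lambda$ with $\lambda(k)\ge k$. A \emph{mark} of $k$ is a time $\tau_{\lambda(k)}-m$, where $\lambda$ is a landmark and $m\in\Z$. A definable set of positions of bounded size can be enumerated by finitely many landmarks, with $k$ as a default value.

\begin{lemma}\label{lem:marks}
Every definable property of $k$ is expressed by a formula. So is every comparison, by $<$, $=$ or $>$, between two marks of $k$.
\end{lemma}
\begin{proof}
Let $\theta(k,y)$ be definable and $I$ unilateral. By B\"uchi's theorem, $\theta$ is a finite disjunction of conditions of the form `the predicates at $k,\dots,y-1$ spell a word in $U$, and those from $y$ on spell a word in $V$', with $U$ regular and $V$ $\omega$-regular. By Fact~\ref{fact:vw} the second half is a formula evaluated at $y$. Therefore
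\begin{equation}\label{eq:exists}
\exists y\,\bigl(\theta(k,y)\wedge\tau_y-\tau_k\in I\bigr)
\end{equation}
is a disjunction of unilateral modalities. Requiring $y=k$ gives the first claim.

For the second, consider landmarks $\lambda,\lambda'$. After a definable case distinction we may assume $x=\lambda(k)\le\lambda'(k)$. Split the condition $y=\lambda'(k)$ at $x$ into a finite disjunction of conditions $\alpha_l(k,x)\wedge\theta_l(x,y)$, where $\alpha_l$ concerns the positions before $x$ and $\theta_l$ concerns $\rho^x$. Then $\tau_{\lambda'(k)}-\tau_x\in I$ iff, for some $l$, $\alpha_l(k,x)$ holds and the formula~\eqref{eq:exists} for $\theta_l$ holds at $x$. This is a definable property of $k$. Every comparison of the two marks is a Boolean combination of such tests.
\end{proof}

\paragraph{Configurations}
Assume now that $L$ has bounded support. Fix $K$ such that every suffix $\rho^k$ has a support $S_k$ that contains $\tau_k$ and has at most $K$ elements. We describe what a backward reader must remember if the word is known to start at time $t$. For $t\le\tau_k$, let $R(k,t)$ be the set of finite words $u$ such that $u\rho^k$ starts at time $t$ and belongs to $L$. Thus
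\begin{equation}\label{eq:rec}
R(k,t)=\{u\mid u\,(\sigma_k,\tau_k)\in R(k+1,t)\}.
\end{equation}

Suppose $\tau_k<t+C$. By Fact~\ref{fact:least} there is a least finite set of classes $E(k,t)$ such that $R(k,t)$ is invariant under the automorphisms that fix $t$, $\tau_k$ and $E(k,t)$. Each class in $E(k,t)$ meets $S_k$. By locality, it also contains some $\tau_j<t+C$ with $j>k$. The \emph{registers} of $(k,t)$ are $k$ itself and, for each class in $E(k,t)$, the first position after $k$ with a timestamp in that class. If the registers are $j_1<\dots<j_r$, the \emph{label} of $(k,t)$ is the orbit of the tuple
\[
\bigl(t,\tau_{j_1},\dots,\tau_{j_r},R(k,t)\bigr)
\]
under automorphisms. If instead $\tau_k\ge t+C$, there are no registers, and the label is the tail type of $\sigma_k\sigma_{k+1}\cdots$. The \emph{configuration} $\conf(k,t)$ consists of the label and the registers.

\begin{lemma}\label{lem:conf}
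\begin{enumerate}
\item[(a)] Over all words, only finitely many labels occur.
\item[(b)] Let $t\le\tau_k<t+C$. The registers of $(k,t)$ are $k$ and some of the registers of $(k+1,t)$. Which ones are kept, and the label of $(k,t)$, are a function of the label of $(k+1,t)$, the letter $\sigma_k$, the region $[\tau_k-t]$, and the regions $[\tau_j-\tau_k]$ for the registers $j$ of $(k+1,t)$.
\item[(c)] Fix $\rho$ and $k$. As $t$ varies, at most $K$ positions occur as registers of $(k,t)$, and $\conf(k,t)$ is constant on every interval that avoids $S_k+\Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $\tau_k<t+C$ and take $t$ as the origin. Call the classes of $t$ and of the registers' timestamps \emph{special}; there are at most $K+1$ of them. Record the regions of the differences among $t$ and these timestamps. Record also the type of the tail of $\rho^k$, its columns at the special classes, and the $\mu$-image of its stack in each open interval between consecutive special classes. There are finitely many possible records.

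Suppose two instances, with suffixes $v$ and $v'$, have the same record. After applying an automorphism to one of them, they have the same $t$ and the same register timestamps. Given $u$, choose $\pi$ fixing the special classes so that, in each of the open intervals, the columns of $\pi(u)$ precede those of both $v$ and $v'$. Then the stacks of $\pi(u)v$ and $\pi(u)v'$ have the same $\mu$-image. Both sets $R$ are invariant under $\pi$, so they agree on $u$. Hence the labels are equal.

(b) If $\tau_{k+1}\ge t+C$, then $E(k,t)$ is empty. Moreover $R(k,t)$ is determined by $t$, $\tau_k$, $\sigma_k$ and the label of $(k+1,t)$, in a way that commutes with automorphisms.

Otherwise, \eqref{eq:rec} shows that each class in $E(k,t)$ is the class of a register of $(k+1,t)$, and that register is the first position after $k$ in the class. Take two instances with the same data, and let $j_1,\dots,j_r$ be the registers at $k+1$. Some automorphism $\pi$ maps the tuple $(t,\tau_k,\tau_{j_1},\dots,\tau_{j_r})$ of the first instance to that of the second. As the labels agree, some $\pi_0$ does the same for $(t,\tau_{j_1},\dots,\tau_{j_r},R(k+1,t))$. Now $\pi_0^{-1}\pi$ fixes $t$ and the register timestamps, and hence $R(k+1,t)$. So $\pi$ also maps $R(k+1,t)$ to its counterpart. By~\eqref{eq:rec} the same holds for $R(k,t)$, and therefore for $E(k,t)$.

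(c) Every register is the first position from $k$ on in one of the classes of $S_k$. Let $t,t'>\tau_k-C$ lie in an interval that avoids $S_k+\Z$. Some $\pi$ fixing $S_k$ maps $t$ to $t'$. It maps $R(k,t)$ to $R(k,t')$ and fixes $E(k,t)$, so the registers and the labels agree. For $t\le\tau_k-C$ the configuration does not depend on $t$.
\end{proof}

\paragraph{From configurations to formulae}
Lemma~\ref{lem:conf}(b) describes a deterministic backward reader. Its timing tests concern registers, and the registers depend on the results of earlier tests. A formula has no such feedback. We break the circle using the fact that, by Lemma~\ref{lem:conf}(c), the runs for \emph{all} $t$ together hold only $K$ registers at any position.

\begin{proposition}\label{prop:read}
For each $c\in\{0,\dots,C\}$ there are finitely many landmarks $\lambda_l$ and finitely many formulae with the following property. Whenever $\tau_k-t\ge c$, the registers of $(k,t)$ are among the $\lambda_l(k)$. The label, and a list of indices $l$ naming the registers, are a function of the truth values of the formulae at $k$ and of the comparisons of $t$ with the marks $\tau_{\lambda_l(k)}-m$, $0\le m\le C$.
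\end{proposition}
\begin{proof}
We use downward induction on $c$. For $c=C$ only the tail type is needed, and it is definable. Let $c<C$, and let the $\lambda_l$ be the landmarks for $c+1$. We may assume that they include the identity, so that the cases
\[
\tau_k-t\ge c+1,\qquad c<\tau_k-t<c+1,\qquad \tau_k-t=c
\]
can be told apart. The first case is the induction hypothesis. In the third, $\tau_{k+1}-t>c$ and $t$ is itself a mark of $k$, so Lemmas~\ref{lem:conf}(b) and~\ref{lem:marks} reduce it to the other two at position $k+1$. It remains to treat
\[
t\in T_k=(\tau_k-c-1,\ \tau_k-c).
\]

\emph{Step 1: seeds.}
The intervals $J_p=(\tau_p-c-1,\ \tau_{p+1}-c-1]$, $p\ge k$, partition $(\tau_k-c-1,\infty)$. We have $t\in J_p$ iff $p$ is the last position before time $t+c+1$. Cut $J_p$ at the marks $\tau_{\lambda_l(p+1)}-m$, $0\le m\le C$, into points and open intervals, called \emph{cells}. A \emph{seed} is a pair $z=(p,Z)$ where $Z$ is a cell of $J_p$. Each $J_p$ has boundedly many cells, and by Lemma~\ref{lem:marks} their arrangement is given by formulae at $p$. So \mso{} can quantify over seeds and refer to the positions that define their endpoints. By the induction hypothesis, $\conf(p+1,t)$ is the same for all $t\in Z$ and is definable from $z$.

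Call $z$ \emph{alive} at $k\le p$ if $\inf Z+c<\tau_k$, that is, if $Z$ meets $T_k$. For $t\in Z\cap T_k$, the timestamps $\tau_k,\dots,\tau_p$ lie in $(t+c,t+c+1)$. Applying Lemma~\ref{lem:conf}(b) at $i=p,\dots,k$ shows that $\conf(k,t)$ does not depend on the choice of such a $t$. We denote it by $\conf(k,z)$.

Consider the data needed in the step from $i+1$ to $i$. We have $[\tau_i-t]=(c,c+1)$, and $[\tau_j-\tau_i]=(0,1)$ for each register $j\le p$. For a register $j>p$, let $e_j$ be the time in $[t+c,t+c+1)$ that lies in the class of $\tau_j$. Then $e_j=\tau_j-m$, where $m\in\{1,\dots,C\}$ is determined by $z$, and $[\tau_j-\tau_i]$ is determined by the comparison of $\tau_i$ with $e_j$. Call a register $j>p$ of $(i,t)$ \emph{pending at $i$} if $e_j<\tau_i$. At $p+1$ all registers are pending, and the set of pending registers can only shrink as $i$ decreases. The comparison is in doubt only for registers pending at $i+1$; for the others, $e_j\ge\tau_{i+1}>\tau_i$.

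\emph{Step 2: naming the registers.}
Lemma~\ref{lem:marks} can make the remaining comparisons only if $j$ is given by one of finitely many landmarks of $i$, whereas $j$ depends on the seed. We construct, by downward induction on $n\le K+1$, a definable set $\Lambda_n(k)$ of bounded size that contains
\begin{itemize}
\item the positions $\lambda_l(k)$, and
\item the registers of $\conf(k,z)$, for every seed $z$ that is alive at $k$ and has at least $n$ pending registers there.
\end{itemize}
For $n=K+1$ there is no such seed.

Given $\Lambda_{n+1}$, define the \emph{$n$-simulation} of a seed $z=(p,Z)$ down to $k$ as follows. It starts from the configuration at $p+1$ and applies the function of Lemma~\ref{lem:conf}(b) at $i=p,\dots,k$, with the data described in Step~1, keeping track of the pending registers.
\begin{itemize}
\item While more than $n$ registers are pending, it looks each of them up in $\Lambda_{n+1}(i+1)$ and obtains the true comparison of $\tau_i$ with $e_j$ from Lemma~\ref{lem:marks}.
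\item When exactly $n$ are pending, it \emph{assumes} that $e_j<\tau_i$ for all of them.
\item It aborts if a look-up fails, if the function is undefined on its data, or if fewer than $n$ registers are pending.
\end{itemize}
The simulation is definable. At each position, \mso{} guesses the label, the pattern of kept registers, the pending flags and the offsets $m$, all of which range over finite sets. The position held in a register is found by following the patterns.

If the simulation does not abort, its \emph{deadline} is the maximum of $\inf Z+c$ and the times $e_j$ of the registers that it regards as pending at $k$. We have two observations.
\begin{enumerate}
\item[(A)] If $z$ is alive at $k$ with at least $n$ pending registers, then the simulation returns $\conf(k,z)$ and its deadline is less than $\tau_k$. Indeed, the look-ups succeed by the choice of $\Lambda_{n+1}$. Once exactly $n$ registers are pending, all of them stay pending down to $k$, so the assumptions are true.
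\item[(B)] If the simulation does not abort and its deadline is less than $\tau_k$, then $z$ is alive at $k$ and the simulation returns $\conf(k,z)$. Indeed, every register $j$ about which an assumption was made is still regarded as pending at $k$, or the simulation would have aborted. So $e_j<\tau_k\le\tau_i$, and every assumption was true.
\end{enumerate}

The deadline is a maximum of marks of $p$. By Lemma~\ref{lem:marks} it can be written as $\tau_y-m$ with $y\ge k$ and $|m|\le C$, where $y$ and $m$ are definable from $k$ and $z$; ties are broken in a fixed way. Let $Y_m(k,y)$ be the set of all registers returned at $k$ by non-aborting simulations whose deadline is written as $\tau_{y'}-m$ with $y'\le y$. This set is definable and increases with $y$. If $\tau_y-m<\tau_k$, then all those simulations are correct by~(B), so $|Y_m(k,y)|\le K$ by Lemma~\ref{lem:conf}(c).

Let $\Lambda_n(k)$ consist of the $\lambda_l(k)$ together with the elements of all those sets $Y_m(k,y)$ that have at most $K$ elements. It is definable, and by~(A) it contains the required registers. For each $m$ the sets form a chain, so they contribute at most $K$ positions in total. This completes the induction on $n$.

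\emph{Step 3: merging the seeds.}
Order the seeds with $p\ge k$ by their cells. Those alive at $k$ form an initial segment, and their cells cover $T_k$. By~(A), the $0$-simulation returns $\conf(k,z)$ on each of them. Call a seed a \emph{switch} if it is the first seed, or if the outcome of its $0$-simulation at $k$ (a configuration or an abort) differs from that of its predecessor. This is definable. By Lemma~\ref{lem:conf}(c), $T_k$ splits into fewer than $2K$ intervals on which $\conf(k,\cdot)$ is constant. So fewer than $2K$ switches are alive.

For each of the first $2K$ switches, add as landmarks the registers of its outcome and the position that defines the left endpoint of its cell. Add formulae that state whether the switch exists, the offset of that endpoint, whether the cell is a point, and the label of the outcome. For $t\in T_k$, the configuration $\conf(k,t)$ is the outcome of the last switch whose cell contains $t$ or lies to its left. That switch is alive, so it is among the first $2K$, and it is identified by comparing $t$ with the marks.
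\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:support} shows that (1) implies (3). For the converse, apply Proposition~\ref{prop:read} with $c=0$ and $t=\tau_k$. The comparisons of $t$ with the marks are formulae by Lemma~\ref{lem:marks}, so the label of $(k,\tau_k)$ is determined by finitely many formulae at $k$. The label tells whether $R(k,\tau_k)$ contains the empty word, that is, whether $\rho^k\in L$. A Boolean combination of these formulae therefore defines $L$.

For decidability, it suffices by the above to test bounded support on strict words. Let $v$ start at time $0$, and consider supports that contain $0$. A prefix starting at or before $-C$ sees only the letters of $v$, so only prefixes $u$ within $(-C,0)$ matter. Encode $uv$ by its stack of height $2C$ with origin $-C$, together with the \mso{} type, of sufficient rank, of the untimed remainder. For each of the finitely many types, membership in $L$ is a computable regular property of this joint stack.

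The classes of the columns of $v$ form a support. By Fact~\ref{fact:least}, a non-zero class belongs to the least support iff omitting it from this set leaves a set that is not a support. Equivalently, for some $u$, membership changes when that column of $v$ is moved relative to the columns of $u$ without reaching a neighbouring column of $v$. This is an \mso{} property of the joint stack with the old and new places marked. Erasing $u$, we obtain a regular language of stacks of $v$ with one marked column, namely one that belongs to the least support. An automaton that guesses the mark and then runs a deterministic automaton for this language has one accepting run for each such column. So $L$ has bounded support iff these finitely many automata are finitely ambiguous, which is decidable~\cite{WS91}.
\end{proof}

\paragraph{Non-adjacent modalities}
A modality of \pnemtl~\cite{KMMP21} guesses a sequence of positions, requires each to lie at a distance in a prescribed interval from the current position, and checks the intervening segments with finite automata. We read it over infinite words, with a B\"uchi automaton for the last segment. It is \emph{non-adjacent} if no positive integer is both a left endpoint and a right endpoint among its intervals.

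\begin{corollary}\label{cor:na}
Let $\B$ be a B\"uchi timed automaton with one clock, which starts at the first event and is never reset. If no positive integer occurs in its guards both as a lower and as an upper bound, then its language is definable in \uni. Consequently, the future fragment of non-adjacent \pnemtl{} and \uni{} are equally expressive.
\end{corollary}
\begin{proof}
The language is local for any horizon $C$ above the constants of $\B$. Let $v$ start at time $0$. For a location $q$, let $H_q$ be the set of $t<0$ such that $\B$ accepts $v$ from $q$ when the clock was started at time $t$. The boundary points of the sets $H_q$, together with $0$, support $v$. There are no boundary points below $-C$. So it suffices to bound the number of connected components of $H_q\cap J$ for an interval $J\subseteq(-\infty,0)$ of length less than $1/2$.

Cut $v$ at the times $\inf J+m+1/2$, $0\le m\le C$, into pieces numbered $0,\dots,C+1$. The \emph{profile} of a run is the list of its locations at the cuts. Let $t<h<t'$ lie in $J$, and suppose $t$ and $t'$ have accepting runs with the same profile. For starting times in $J$, the clock values on piece $m\le C$ are positive and lie in $(m-1,m+1)$, and on the last piece they exceed $C$. So on piece $m$ only guards with the positive constant $m$ can distinguish $t$, $h$ and $t'$. Follow the run for $t'$ on piece $m$ if $m$ occurs as a lower bound, and the run for $t$ otherwise. The result is an accepting run for $h$. Hence there are at most as many components as profiles, and Theorem~\ref{thm:main} applies.

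A non-adjacent modality is such an automaton over the truth values of its arguments, so the last claim follows by induction on nesting. The reverse inclusion is immediate.
\end{proof}

\paragraph{Beyond local languages}
Lemma~\ref{lem:support} holds for every formula, and one may hope that its converse does too. It does not, and no decidable criterion can replace it.

\begin{proposition}\label{prop:limits}
\begin{enumerate}
\item[(a)] The \mtl{} formula $\G\F(q\wedge\F_{=1}p)$ has bounded support but is not expressible in \uni.
\item[(b)] The same holds for some first-order property of the form `a local condition holds at every position'.
\item[(c)] It is undecidable whether a given \mtl{} formula is expressible in \uni.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Prefixes are irrelevant, so the empty set is a support. If the formula were expressible, a timed automaton with, say, $r$ clocks would recognise its negation. Take a word made of bursts, placed further apart from each other and from time $0$ than the largest constant. A burst starting at $s$ has $q$'s at the times $s+2l\varepsilon$ and $p$'s at the times $s+1+(2l+1)\varepsilon$, for $0\le l\le r$ and a small $\varepsilon>0$. Fix an accepting run on this word. In each burst, once all the $q$'s have been read, one of them is not the last reset of any clock. Delay that event by $\varepsilon$. Every clock value that changes stays within $(0,1)$ or above the largest constant, so the run remains accepting. But the new word satisfies the formula.

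(b) Call the $p$-events \emph{checkpoints}. For a checkpoint at time $s$, let $w(s)$ be the time of the last event before $s+1$. Let $L$ require that every checkpoint, at time $s$, has a next checkpoint, at time $s'$, and that $w(s')=s+3$. This forces $s+2<s'\le s+3$, so the condition at each position is local.

Suppose the first checkpoint of $v$ is at time $s'$. The last checkpoint of a prefix $u$ must then be at $s=w(s')-3$. All earlier checkpoints are more than two units before $s$, so their values of $w$ lie in $u$. Hence $v$ is supported by its first timestamp, by $w(s')$, and by $w(s)$ if that event lies in $v$. If $v$ has no checkpoint, the empty set supports it.

Suppose that $\phi$ defines $L$. Let $S^h(v)\subseteq S_\phi(v)$ be the part contributed by the modalities of nesting height at most $h$. We show that for every $h$ some $v\in L$ starts with a checkpoint, at a time $s$, such that $w(s)\notin S^h(v)+\Z$. For $h=0$ take checkpoints at $0,3,6,\dots$ and no other events.

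Given $v$ for $h$, put $w=w(s)$ and let $M>|\phi|$. For $1\le i\le M$, form $v_i\in L$ by prefixing to $v$ a checkpoint at $w-3$ and $M$ ordinary events very close to $w-2$. Exactly $i$ of these events precede $w-2$, and their classes differ from each other and from those of $S_\phi(v)\cup\{w\}$. By Lemma~\ref{lem:support}, the subformulae of height at most $h$ take values at the ordinary events that do not depend on $i$. So the graphs of the modalities of height at most $h+1$, from position $2$ on, do not depend on $i$ either. Each element of $S^{h+1}(v_i)$ is $w-3$ or an extremal time of a node at position $2$. These extremal times belong to at most $|\phi|$ positions, which do not depend on $i$, and those in $v$ lie in $S_\phi(v)$. Hence for some $i$ the $i$-th ordinary event, whose time is the new value of $w$, lies outside $S^{h+1}(v_i)+\Z$.

Now take $h$ to be the height of $\phi$. Prefixing a checkpoint at $w(s)-3$ to $v$ gives a word in $L$, and moving it slightly gives a word outside $L$. This contradicts Lemma~\ref{lem:support}.

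(c) Given an \mtl{} formula $\psi$, consider $\F_{=1}p\wedge\F\psi$. If $\psi$ is unsatisfiable, this is equivalent to $\bot$. Otherwise let $v$ consist of $n$ closely spaced $p$-events, followed after a long delay by a model of $\psi$. One-event prefixes show that every support of $v$ has at least $n$ elements, so the formula is not expressible. Satisfiability of \mtl{} is undecidable~\cite{OW06}.
\end{proof}

\section{From \emitl{} to \uni{}}

The proof of Theorem~\ref{thm:main} gives no useful bound on size. For the modalities of \emitl{} we now give a direct construction. Fix a modality $\A_I$, where $I$ is bounded with endpoints $a<b$, and put
\[
d=b-a,\qquad N=\lfloor b/d\rfloor,\qquad\text{so that}\quad a<Nd\le b .
\]
We call $N$ the \emph{ratio} of $I$. Let $I^\uparrow$ and $I^\downarrow$ be the upward and downward closures of $I$ in $\R_{\ge0}$; both are unilateral. The plan is to sort the runs of $\A$ into two kinds, so that one kind needs only the lower bound and the other only the upper bound.

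\paragraph{Holes}
A time $s$ is \emph{early} for a real $t$ if $s-t$ lies below $I$, and \emph{late} for $t$ if $s-t$ lies above $I$. Let $D=[0,d)$ if $I$ is open, and $D=[0,d]$ otherwise. There is a $t$ for which $s$ is early and $s'$ is late iff $s'-s$ lies above $D$.

A real $t$ is a \emph{hole} of a node $x$ if every element of $\Acc(x)$ is early or late for $t$. Thus $\A_I$ fails at $i$ iff $\tau_i$ is a hole of $(q_0,i)$. A hole of $x$ is also a hole of every successor of $x$. Moreover,
\begin{equation}\label{eq:side}
\text{if $|h-h'|<d$, then no time is early for $h$ and late for $h'$.}
\end{equation}

\paragraph{Following a hole}
For each position $i$, partition $(-\infty,\tau_i]$ into the \emph{slots}
\[
W_n(i)=(\tau_i-(n+1)d,\ \tau_i-nd]\quad(0\le n<N),\qquad W_N(i)=(-\infty,\ \tau_i-Nd].
\]
For a location $q'$ and $n<n'\le N$, let the \emph{test} $T(q',n,n')$ hold at $i$ iff $W_n(i)\cap W_{n'}(i+1)$ contains a hole of $(q',i+1)$. For the moment we treat the tests as predicates on positions.

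The \emph{follower} has locations $(q,n)$ with $0\le n\le N$; we call $n$ the \emph{level}. Each transition of $\A$ from $q$ to $q'$ with label $\psi$ gives the transitions
\[
(q,n)\xrightarrow{\ \psi\wedge T(q',n,n')\ }(q',n')\quad(n<n'\le N),\qquad
(q,n)\xrightarrow{\ \psi\wedge\bigwedge_{n'>n}\neg T(q',n,n')\ }(q',n).
\]
We obtain automata $\E$ and $\Lt$ by adding one final location. It is entered from $(q,n)$ on $\psi$ whenever $\A$ has a $\psi$-transition from $q$ to a final location, provided that $n<N$ in the case of $\E$ and $n=N$ in the case of $\Lt$. A superscript indicates the initial location. We write $\Acc^{\E}(q,n,i)$ and $\Acc^{\Lt}(q,n,i)$ for the sets of accepting times. Every path of $\A$ lifts to the follower, so the union of these two sets is $\Acc(q,i)$.

\begin{lemma}\label{lem:follow}
Let $h\in W_n(i)$. Then $h$ is a hole of $(q,i)$ iff all elements of $\Acc^{\E}(q,n,i)$ are early for $h$ and all elements of $\Acc^{\Lt}(q,n,i)$ are late for $h$.
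\end{lemma}
\begin{proof}
The condition is sufficient because the two sets cover $\Acc(q,i)$. Conversely, let $h$ be a hole, and consider a path of the follower from $(q,n)$ at position $i$ that accepts at time $s$. Then $s$ is early or late for $h$. We show by induction on the length of the path that $s$ is late iff the path ends at level $N$.

If $n=N$, the path stays at level $N$, and $s-h\ge Nd>a$, so $s$ is late. If $n<N$ and the path is empty, then $s-h<(n+1)d\le b$, so $s$ is early.

Otherwise $n<N$ and the first edge leads to some $(q',n')$ at position $i+1$. We claim that $W_n(i)\cap W_{n'}(i+1)$ contains a hole $h'$ of $(q',i+1)$. If $n'>n$, this is the test on the edge. Suppose $n'=n$. The real $h$ is a hole of $(q',i+1)$, and it lies in some $W_{n''}(i+1)$ with $n''\ge n$. All the tests with $n''>n$ failed, so $n''=n$ and we may take $h'=h$. By the induction hypothesis, $s$ is late for $h'$ if the path ends at level $N$, and early for $h'$ otherwise. Since $|h-h'|<d$, the same holds for $h$ by~\eqref{eq:side}.
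\end{proof}

\paragraph{Expressing the tests}
The tests are used to define the follower, and the follower will now be used to express the tests. This is not circular, because levels never decrease along a path.

\begin{lemma}\label{lem:tests}
Each test $T(q',n,n')$ can be built, using only unilateral modalities, from the arguments of $\A$ and the tests $T(\cdot,l,\cdot)$ with $l\ge n'$.
\end{lemma}
\begin{proof}
Abbreviate $\Acc^{\E}(q',n',i+1)$ and $\Acc^{\Lt}(q',n',i+1)$ to $\Acc^{\E}$ and $\Acc^{\Lt}$. Let $P$ be the set of reals for which all of $\Acc^{\E}$ is early, and $Q$ the set for which all of $\Acc^{\Lt}$ is late. Then $P$ is upward closed and $Q$ is downward closed. By Lemma~\ref{lem:follow}, the test says that the four intervals $W_n(i)$, $W_{n'}(i+1)$, $P$ and $Q$ have a common point. Intervals on a line have a common point iff they meet pairwise. Below, $W_l(j)$ stands for either of the two slots.
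\begin{enumerate}
\item The two slots meet iff $\tau_{i+1}-\tau_i>(n'-n-1)d$ and, when $n'<N$, also $\tau_{i+1}-\tau_i<(n'-n+1)d$.
\item $W_l(j)$ meets $P$ iff its right endpoint lies in $P$, that is, iff no $s\in\Acc^{\E}$ satisfies $s-\tau_j+ld\in I^\uparrow$.
\item $W_N(j)$ always meets $Q$. For $l<N$, $W_l(j)$ meets $Q$ iff no $s\in\Acc^{\Lt}$ satisfies $s-\tau_j\le b-(l+1)d$. Here we use that $\Acc^{\Lt}$, if non-empty, has a least element.
\item Given (2), the set $\Acc^{\E}$ is finite. So $P$ and $Q$ are disjoint iff there are $s\in\Acc^{\E}$ and $s'\in\Acc^{\Lt}$ such that $s'-s$ does not lie above $D$. Equivalently, two paths of the follower lead from $(q',n')$ at $i+1$ to locations $g$ and $g'$ at a common position where $\E^{g}$ and $\Lt^{g'}_D$ both hold. To obtain such paths from $s$ and $s'$, stop the two accepting paths when the first of them ends.
\end{enumerate}
Condition (1) is a conjunction of unilateral `next' formulae. Conditions (2) and (3) are negated unilateral modalities for $\E^{(q',n')}$ and $\Lt^{(q',n')}$; they are placed under $\X$ if $j=i+1$, and given an extra initial step if $j=i$. Condition (4) uses an unconstrained modality over the product of the follower with itself. Only the part of the follower at levels $n'$ and above occurs in any of them.
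\end{proof}

\begin{theorem}\label{thm:poly}
The modality $\A_I$ is equivalent to
\[
\E^{(q_0,0)}_{I^\uparrow}\ \vee\ \Lt^{(q_0,0)}_{I^\downarrow}.
\]
This formula is built from the arguments of $\A$ using only unilateral modalities with constants at most $b$, and it adds $O(|\A|^3N^5)$ to their size. Hence every \emitl{} formula $\phi$ whose bounded intervals have ratio at most $N$ has an equivalent \uni{} formula of size $O(|\phi|^3N^5)$, computable in time polynomial in $N$ and the length of $\phi$.
\end{theorem}
\begin{proof}
We have $\tau_i\in W_0(i)$. By Lemma~\ref{lem:follow}, $\A_I$ holds at $i$ iff $\Acc^{\E}(q_0,0,i)$ has an element that is not early for $\tau_i$, or $\Acc^{\Lt}(q_0,0,i)$ has an element that is not late for $\tau_i$. This is the displayed formula. By Lemma~\ref{lem:tests} and downward induction on $n$, all the tests are formulae of the required kind.

The follower has size $O(|\A|N^2)$, and there are $O(|\A|N^2)$ tests. Conditions (1)--(3) use a constant number of copies of the follower for each test. Condition (4) depends only on $(q',n')$ and has size $O(|\A|^2N^4)$, and there are $O(|\A|N)$ such pairs. The total is $O(|\A|^3N^5)$. For the last claim, replace each two-sided modality in turn, sharing its arguments.
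\end{proof}

\paragraph{The dependence on the ratio}
The ratio cannot be removed from the bound. If an exponential dependence on the automaton is accepted, the dependence on the ratio can be made almost linear.

\begin{proposition}\label{prop:tight}
Every \uni{} formula equivalent to $\F_Ip$ has size at least $N-1$. Every modality $\A_I$ has a unilateral equivalent that adds $2^{O(|\A|)}N\log(2N)$ to the size of its arguments.
\end{proposition}
\begin{proof}
Let $v$ start at time $0$ and have its only $p$-events at the times $s_l=l(d+\varepsilon)$, $0\le l<N-1$, for a small $\varepsilon>0$. Prefixing one event at time $t<0$ gives a model of $\F_Ip$ iff $t\in\bigcup_l(s_l-I)$. The points $s_l-a$ are negative, lie on the boundary of this set, and have distinct classes. So every support of $v$ has at least $N-1$ elements, and Lemma~\ref{lem:support} gives the lower bound.

For the upper bound, determinise $\A$ over the truth assignments to its arguments, and consider its run from position $i$. Below, early and late refer to $\tau_i$. Call an accepting position an \emph{opener} if no later accepting position lies at a distance in $D$ from it. Given the current location, this is a unilateral test. Openers are at least $d$ apart, so the number $g$ of early openers is at most $N$.

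We claim that $\A_I$ holds iff some accepting position that is preceded by at least $g$ openers is not late. A witness for $\A_I$ is such a position. Conversely, take such a position. If it is not early, it is a witness. If it is early, then all the early openers precede it, so the last early accepting position is not an opener. The next accepting position is then neither early nor late.

Compute the binary digits of $g$, starting from the most significant. Each digit says whether the $g'$-th opener is early, for a number $g'$ determined by the previous digits. Each of these $O(\log(2N))$ questions, and the final condition, is a single upper-bound modality. Its automaton reads the known digits at its first position and loads a counter with $O(N)$ values, so it has size $2^{O(|\A|)}N$.
\end{proof}

With binary constants, the optimal blow-up from \emitl{} to \uni{} is thus singly exponential, and it is caused by the ratios alone. Combining Theorem~\ref{thm:poly} with Fact~\ref{fact:ho} gives the following.

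\begin{corollary}
Every \emitl{} formula $\phi$ with ratios at most $N$ has an equivalent diagonal-free timed automaton whose number of clocks and location description size are polynomial in $|\phi|$ and $N$. Satisfiability and model checking for \emitl{} are $\mathrm{PSPACE}$-complete when the ratios are polynomially bounded, and in particular when constants are written in unary.
\end{corollary}

\section{Conclusion}

Among local properties, \uni{} expresses exactly those with bounded support, however many clocks or punctual constraints their definitions use. For \emitl{} itself, two-sided intervals can be eliminated at a cost polynomial in the formula and the ratios.

Several questions remain open. We have not closed the gap between $N$ and $N\log N$, and we do not know whether a near-linear dependence on $N$ is compatible with a polynomial dependence on the automaton. We have no useful bound on the size of the formulae in Theorem~\ref{thm:main}. Finally, our results concern future modalities only. With past modalities bounded support is no longer the natural condition, and a characterisation would have to treat both directions of time together.

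\end{document}
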